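\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Paired Funk transforms]{An elementary proof of the injectivity criterion for pairs of non-central Funk transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Agranovsky's theorem describing the pairs of points $a,b\in\mathbb R^n$ for which a continuous function on the unit sphere is determined by its integrals over the $k$-plane sections through $a$ and through $b$. Interior and exterior centers are treated together. Multiplication by a power of the distance to the line through the centers turns the common kernel into a space of functions that are odd under two involutions. A level set argument then replaces the classification of the orbits.
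\end{abstract}

\maketitle

\section{Introduction}

Integration over the sections of the unit sphere by $k$-planes through the origin defines the Funk transform, which annihilates exactly the odd functions \cite{Fu}, \cite{He}. Moving the common point of the planes to another position $a$ gives the shifted transform $F_a$. For $|a|<1$ it was studied by Salman \cite{Sa}, Quellmalz \cite{Q}, \cite{Q1}, Rubin \cite{Ru}, and Agranovsky and Rubin \cite{AR1}, and for $|a|>1$ in \cite{AR2}. In both cases the kernel is described by a weighted oddness condition.

Two distinct interior centers always determine the function \cite{AR1}. The case of two arbitrary centers off the sphere was settled by Agranovsky \cite{Ag}: uniqueness fails precisely when a certain self-mapping $T$ of the sphere is periodic. (See also \cite{Ag2}. Our comparisons and statement numbers refer only to the preprint \cite{Ag}.) That proof computes the action of the automorphisms of the ball on the measures of plane sections and reduces interior and exterior centers to two different model transforms. It then estimates products of weights along the orbits of $T$, treating hyperbolic, parabolic, loxodromic and elliptic mappings separately.

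In this article we prove the same theorem without automorphisms of the ball, estimates along orbits, or a division into cases. No result of the papers above is assumed, and even Funk's theorem is proved in a few lines.

Several ingredients have a history. The restriction of $T$ to circles, the computation of its trace, and the summation over a finite orbit are taken from \cite{Ag}. Polar coordinates about the center are the usual way to pass from sections to chords in geometric tomography \cite[Chapter 7]{Ga}, and an analogous parallel projection appears in \cite[Section 3]{AR2}. Weighting by a power of the distance to the line through two sources is an idea from the theory of point X-rays of convex bodies; see Falconer \cite{Fa}, Vol\v{c}i\v{c} \cite{Vo} and \cite[Chapters 5, 6]{Ga}. Our contribution is to observe that these two devices, together with the elementary Lemma \ref{L:periodic}, remove nearly all the work from the proof.

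\section{Setting of the problem, main results and outline of the approach}

\subsection{Basic notation}
Fix integers $1\le k<n$. We write $B$ for the open unit ball in $\mathbb R^n$ and $S$ for the unit sphere. Spheres of all dimensions carry their surface measure, which is the counting measure in dimension zero. Functions are real-valued; for complex functions one takes real and imaginary parts. Products and powers of mappings denote compositions.

\subsection{Setting of the problem}
For $a\in\mathbb R^n\setminus S$ and $f\in C(S)$, put
\[
(F_af)(E)=\int_{E\cap S}f\,dA ,
\]
where $E$ runs over the affine $k$-planes that contain $a$ and meet $B$. (Admitting tangent planes does not change the kernel; see Remark \ref{R:kernel}.) From now on $a,b\in\mathbb R^n\setminus S$ are \emph{distinct} points and $L$ is the line through them. The problem is to decide when the \emph{paired transform} $f\mapsto(F_af,F_bf)$ is injective on $C(S)$, that is, when $\ker F_a\cap\ker F_b=\{0\}$.

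\subsection{Main results}

\begin{definition}
For $x\in S$ let $\tau_ax$ be the second point of $S$ on the line through $x$ and $a$, with $\tau_ax=x$ if this line is tangent to $S$. Put $T=\tau_b\tau_a$.
\end{definition}

Explicitly,
\[
\tau_ax=x+2\,\frac{1-\langle x,a\rangle}{|x-a|^2}\,(a-x).
\]
Thus $\tau_a$ is a continuous involution of $S$. Its fixed set $\{x\in S:\langle x,a\rangle=1\}$ is closed and nowhere dense.

The following four statements are the main results of \cite{Ag} (Theorem 2.2, Corollary 2.3, and Theorems 2.4 and 2.5 there).

\begin{theorem}\label{T:dyn}
The paired transform is non-injective if and only if $T^q=id$ for some integer $q\ge1$.
\end{theorem}

\begin{corollary}\label{C:group}
The paired transform is non-injective if and only if $\tau_a$ and $\tau_b$ generate a finite group.
\end{corollary}

For the analytic form, define the real or purely imaginary number
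\[
\Theta=\frac{\langle a,b\rangle-1}{\sqrt{(1-|a|^2)(1-|b|^2)}} .
\]
When $\Theta\in(-1,1)$, the \emph{rotation number} is $\kappa=\pi^{-1}\arccos\Theta$.

\begin{theorem}\label{T:an}
The paired transform is non-injective if and only if $\Theta\in(-1,1)$ and $\kappa$ is rational.
\end{theorem}

\begin{theorem}\label{T:geom}
The paired transform is injective if and only if $\langle a,b\rangle\ne1$ and one of the following holds:
\begin{enumerate}[\rm(i)]
\item $L$ meets $S$;
\item $L$ misses $S$ (in which case $\Theta\in(-1,1)$) and $\kappa$ is irrational.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 2.4 of \cite{Ag} is printed with the closed interval $[-1,1]$, but the endpoints must be excluded. By \eqref{E:disc} below, $\Theta=\pm1$ means that $L$ is tangent to $S$, as for $a=e_1+e_2$, $b=e_1+2e_2$. The paired transform is then injective, in agreement with Theorems 2.2 and 2.5 of \cite{Ag}.
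\end{remark}

\begin{example}
If $|a|<1$, then $L$ meets $S$. So the paired transform is injective unless $\langle a,b\rangle=1$, which cannot happen when $b$ is also interior.
\end{example}

\subsection{Plan of the paper and outline of the approach}
Section 3 contains two general lemmas. In Section 4 we find $\ker F_a$ by central projection from $a$. In Section 5 we show that $f$ lies in both kernels exactly when $h=\dist(\cdot,L)^{k-1}f$ is odd under $\tau_a$ and $\tau_b$, and we describe $T$ on the circles cut out by planes through $L$. The main results are proved in Section 6: a nonzero $h$ forces three periodic points on one of these circles, and this makes $T$ periodic everywhere. Section 7 contains concluding remarks.

\section{Preliminaries}

\subsection{Funk's theorem}
The first lemma is classical. The proof is a moment version of the familiar averaging over planes at a given distance from a point \cite{Fu}, \cite{He}.

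\begin{lemma}\label{L:funk}
Let $g$ be an even integrable Borel function on $S$ such that $\int_{V\cap S}g=0$ for every $k$-dimensional linear subspace $V$. Then $g$ vanishes at each point where it is continuous.
\end{lemma}

\begin{proof}
Fix $y\in S$ and an integer $m\ge0$. If $\omega\in V\cap S$, then $\dist(y,V)=\dist(y',V)$, where $y'=y-\langle y,\omega\rangle\omega$. By rotation invariance and homogeneity, the mean of $\dist(y,V)^{2m}$ over all $V$ containing $\omega$ is therefore
\[
c_m|y'|^{2m}=c_m\bigl(1-\langle y,\omega\rangle^2\bigr)^m .
\]
The constant $c_m$ depends only on $m,k,n$, and it is positive because $k<n$.

Integrate $g(\omega)\dist(y,V)^{2m}$ against the $O(n)$-invariant probability measure on the pairs $(\omega,V)$ with $\omega\in V\cap S$. Integrating first in $\omega$ gives zero. Integrating first in $V$, we conclude that
\[
\int_S g(\omega)\bigl(1-\langle y,\omega\rangle^2\bigr)^m\,d\omega=0,\qquad m=0,1,\dots
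\]
Taking linear combinations gives $\int_S g(\omega)\langle y,\omega\rangle^{2m}d\omega=0$ for all $m$. The weights $\langle y,\omega\rangle^{2m}$, normalized to have integral one, tend to zero uniformly outside any neighborhood of $\{y,-y\}$. Since $g$ is even and integrable, letting $m\to\infty$ gives $g(y)=0$ if $g$ is continuous at $y$.
\end{proof}

\subsection{Invariant functions on a circle}

\begin{lemma}\label{L:periodic}
Let $R$ be a homeomorphism of a circle, and let $h$ be a nonconstant continuous function with $h\circ R=h$. Then $R$ has infinitely many periodic points.
\end{lemma}

\begin{proof}
Let $\min h<t<\max h$. The set $\{h>t\}$ is a disjoint union of open arcs, and $h=t$ at their endpoints. These arcs cover the compact set $K=\{h=\max h\}$, so only finitely many of them meet $K$. As $R$ maps both $\{h>t\}$ and $K$ onto themselves, it permutes these finitely many arcs, and hence their endpoints. Thus there is a periodic point on every level $t$.
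\end{proof}

\section{Kernel of a single shifted Funk transform}

\subsection{Central projection}
Call $\omega\in S$ a \emph{secant direction} if the line $a+\mathbb R\omega$ meets $S$ at two distinct points $x$ and $x'=\tau_ax$. For $u\in C(S)$ put
\[
u^\sharp(\omega)=\frac{u(x)+u(x')}{|x-x'|}
\]
for secant $\omega$, and $u^\sharp(\omega)=0$ otherwise. The function $u^\sharp$ is even, and it is continuous on the open set of secant directions.

\begin{lemma}\label{L:proj}
Let $V$ be a linear subspace of dimension $j$, $1\le j\le n$, such that $\Sigma=(a+V)\cap S$ is a sphere of radius $r>0$. Then
\begin{equation}\label{E:proj}
\int_\Sigma\frac{u(x)}{|x-a|^{j-1}}\,dA(x)=r\int_{V\cap S}u^\sharp(\omega)\,d\omega ,
\end{equation}
and both integrals converge absolutely. In particular, taking $j=n$, we have $u^\sharp\in L^1(S)$.
\end{lemma}

\begin{proof}
For $j=1$ both sides equal $u(x)+u(x')$. Let $j\ge2$. The fixed points of $\tau_a$ lie in $\{\langle x,a\rangle=1\}$, which does not contain $a$, so they form a null subset of $\Sigma$. At any other $x\in\Sigma$, let $\gamma$ be the angle between the chord $[x,x']$ and the radius of $\Sigma$ ending at $x$. Then $\cos\gamma=|x-x'|/2r$. The solid angle under which the element $dA(x)$ is seen from $a$ is therefore
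\[
d\omega=\frac{\cos\gamma}{|x-a|^{j-1}}\,dA(x)=\frac{|x-x'|}{2r}\cdot\frac{dA(x)}{|x-a|^{j-1}} .
\]
In the correspondence $\omega=\pm(x-a)/|x-a|$, each such $x$ gives two directions, and each secant direction in $V$ comes from the two points $x,x'$. Changing variables, we find that twice the left side of \eqref{E:proj} equals $2r\int_{V\cap S}u^\sharp$. The same computation for $|u|$ gives absolute convergence.
\end{proof}

\subsection{Kernel of $F_a$ for an arbitrary center}

\begin{theorem}\label{T:ker}
Let $f\in C(S)$ and $u(x)=|x-a|^{k-1}f(x)$. Then $F_af=0$ if and only if $u\circ\tau_a=-u$.
\end{theorem}

\begin{proof}
Let $\dim V=k$. If $a+V$ meets $B$, then $(F_af)(a+V)=r\int_{V\cap S}u^\sharp$ by \eqref{E:proj}. If it does not, then $u^\sharp=0$ on $V\cap S$. Hence $F_af=0$ if and only if $\int_{V\cap S}u^\sharp=0$ for all $V$. By Lemma \ref{L:funk} this is equivalent to the vanishing of $u^\sharp$ at all secant directions. That means $u(x)+u(\tau_ax)=0$ whenever $\tau_ax\ne x$, and so, by continuity, for all $x\in S$.
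\end{proof}

\begin{remark}\label{R:kernel}
Since $|x-a|\,|\tau_ax-a|=\bigl|1-|a|^2\bigr|$, this is the description of the kernel found in \cite{AR1}, \cite{AR2}. It shows that $f\in\ker F_a$ vanishes at the fixed points of $\tau_a$, so tangent planes impose no further condition.
\end{remark}

\section{Paired Funk transforms and $T$-dynamics}

\subsection{A common weight for the two centers}
Put $w(x)=\dist(x,L)^{k-1}$, with $w\equiv1$ if $k=1$.

\begin{proposition}\label{P:odd}
A function $f\in C(S)$ belongs to $\ker F_a\cap\ker F_b$ if and only if $h=wf$ satisfies
\begin{equation}\label{E:odd}
h\circ\tau_a=h\circ\tau_b=-h .
\end{equation}
\end{proposition}

\begin{proof}
Let $x\in S\setminus L$. The line through $x$, $a$ and $\tau_ax$ crosses $L$ at $a$, at an angle $\delta$ with $\sin\delta>0$. Every point $y$ of this line satisfies $\dist(y,L)=|y-a|\sin\delta$. Hence, with $u$ as in Theorem \ref{T:ker},
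\[
h(x)+h(\tau_ax)=(\sin\delta)^{k-1}\bigl(u(x)+u(\tau_ax)\bigr).
\]
Since $S\setminus L$ is dense in $S$, it follows that $F_af=0$ if and only if $h\circ\tau_a=-h$. The same argument applies to $b$.
\end{proof}

\subsection{The mapping $T$ on two-dimensional sections}
By a \emph{section circle} we mean a circle $P\cap S$, where $P$ is a $2$-plane that contains $L$ and meets $B$. Each section circle is invariant under $\tau_a$ and $\tau_b$. Every $x$ with $\tau_ax\neq x$ lies on one, so their union is dense in $S$.

\begin{lemma}\label{L:trace}
Let $C$ be a section circle and $q\ge1$ an integer. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $T^q$ fixes three distinct points of $C$;
\item $\Theta=\cos(\pi p/q)$ for some integer $p$ with $0<p<q$;
\item $T^q=id$ on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=P\cap S$ have center $c$ and radius $r$. Identify $P$ with $\mathbb C$ by a similarity taking $C$ to the unit circle, and let $\alpha,\beta$ be the images of $a,b$. Since $c\perp P-c$ and $|c|^2+r^2=1$, we have
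\[
\langle a,b\rangle-1=r^2(\operatorname{Re}\alpha\bar\beta-1),\qquad 1-|a|^2=r^2(1-|\alpha|^2),
\]
and likewise $1-|b|^2=r^2(1-|\beta|^2)$.

The line through the points $z,z'$ of the unit circle (the tangent, if $z=z'$) has the equation $\zeta+zz'\bar\zeta=z+z'$. Setting $\zeta=\alpha$ gives $\tau_az=(z-\alpha)/(\bar\alpha z-1)$. Thus $T$ acts on $C$ as the M\"obius transformation with matrix
\[
\begin{pmatrix}1&-\beta\\ \bar\beta&-1\end{pmatrix}
\begin{pmatrix}1&-\alpha\\ \bar\alpha&-1\end{pmatrix}
=\begin{pmatrix}1-\bar\alpha\beta&\beta-\alpha\\ \bar\beta-\bar\alpha&1-\alpha\bar\beta\end{pmatrix}.
\]
Its determinant is $(1-|\alpha|^2)(1-|\beta|^2)$. Dividing by minus the square root of this number, we get a matrix $M$ with determinant $1$ and trace $2\Theta$. It is not scalar, because $\alpha\ne\beta$.

A M\"obius transformation with three fixed points is the identity, so (i) is equivalent to $M^q=\pm I$. Matrices of finite order are diagonalizable and $M$ is not scalar. So $M^q=\pm I$ holds exactly when the eigenvalues $\lambda,\lambda^{-1}$ of $M$ are distinct and $\lambda^{2q}=1$. As $\lambda+\lambda^{-1}=2\Theta$, this is (ii).

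Condition (ii) does not involve $C$. It therefore gives $T^q=id$ on every section circle, and (iii) follows by density. Clearly (iii) implies (i).
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{T:dyn}}
Let $f\ne0$ belong to both kernels. Then $h=wf$ is not identically zero, so by density it is not identically zero on some section circle $C$. By \eqref{E:odd}, $h$ takes both signs on $C$ and $h\circ T=h$. Lemma \ref{L:periodic} provides three periodic points of $T$ on $C$. If $q$ is a common period, then $T^q=id$ by Lemma \ref{L:trace}.

Conversely, let $T^q=id$. From $\tau_aT=T^{-1}\tau_a$ and $T\tau_a=\tau_b$ we get
\[
T^{2i}\tau_a=T^i\tau_aT^{-i},\qquad T^{2i+1}\tau_a=T^i\tau_bT^{-i}.
\]
Hence each of the mappings $T^j\tau_a$, $0\le j<q$, has a closed nowhere dense fixed set. Choose $e\in S\setminus L$ fixed by none of them. Take a continuous $\varphi\ge0$ with $\varphi(e)>0$ that vanishes near the finite set
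\[
(S\cap L)\cup\{T^j\tau_ae:0\le j<q\},
\]
and put
\[
H=\sum_{j=0}^{q-1}\varphi\circ T^j,\qquad h=H-H\circ\tau_a .
\]
Since $H\circ T=H$, we have $H\circ\tau_b=H\circ T\tau_a=H\circ\tau_a$. So $h$ also equals $H-H\circ\tau_b$, and \eqref{E:odd} holds. Moreover, $h(e)=H(e)\ge\varphi(e)>0$.

Both involutions preserve $S\cap L$, so $h$ vanishes near this set. Therefore $f=h/w$, extended by zero to $S\cap L$, is continuous and nonzero. By Proposition \ref{P:odd} it belongs to both kernels. \qed

\subsection{Proof of Corollary \ref{C:group}}
By the relations above, the group generated by $\tau_a$ and $\tau_b$ consists of the mappings $T^j$ and $T^j\tau_a$, $j\in\mathbb Z$. It is finite exactly when $T$ has finite order. \qed

\subsection{Proof of Theorem \ref{T:an}}
Combine Theorem \ref{T:dyn} with the equivalence of (ii) and (iii) in Lemma \ref{L:trace}. \qed

\subsection{Proof of Theorem \ref{T:geom}}
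Put $N=\langle a,b\rangle-1$ and $D=(1-|a|^2)(1-|b|^2)$. Then $\Theta\in(-1,1)$ if and only if $N=0$ or $N^2<D$. In the first case $\kappa=1/2$. Computing the area of the parallelogram spanned by $a$ and $b$ in two ways gives $|a|^2|b|^2-\langle a,b\rangle^2=|a-b|^2\dist(0,L)^2$, whence
\begin{equation}\label{E:disc}
N^2-D=|a-b|^2\bigl(1-\dist(0,L)^2\bigr).
\end{equation}
Thus $N^2<D$ if and only if $L$ misses $S$. By Theorem \ref{T:an}, injectivity fails exactly when $N=0$, or when $L$ misses $S$ and $\kappa$ is rational. \qed

\section{Concluding remarks}
\begin{itemize}
\item Condition \eqref{E:odd} does not contain $k$. This explains why the criterion is the same for planes of all dimensions.
\item The weight $w$ depends only on the line $L$. So Proposition \ref{P:odd}, with the same proof, describes the common kernel of any family of transforms whose centers lie on $L\setminus S$. The argument does not address the question on non-collinear centers raised in \cite[Section 9]{Ag}.
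\end{itemize}

\end{document}
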